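# Specification tests without identification: a uniformly valid bootstrap and the exact cost of similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill (2021) bootstraps a Bierens-type specification test under weak identification, one test weight at a time. He bounds its asymptotic size by α and reports that no valid bootstrap is known for supremum or integrated statistics. We give a wild bootstrap for the minimum-distance versions of these statistics. It is uniformly valid, has asymptotic size exactly α in Hill's model, and is uniformly consistent at the parametric rate. It allows heteroskedasticity, and for analytic regression models its validity needs no identification or rank condition. We then construct a consistent test whose rejection probability tends to α uniformly over the entire null hypothesis. We determine exactly which $n^{-1/2}$-alternatives such a test can detect where identification fails: those outside the algebraic hull of the model. Finally, we show that Hill's occupation-time test can reject a true null with limiting probability above 14% at nominal level 5%.

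## 1. Introduction

We test whether $E[y_t\mid x_t]$ belongs to a given family. The leading example is

$$f_\theta(x)=\zeta^\top x+\beta^\top g_\pi(x),\qquad \theta=(\zeta,\beta,\pi),\tag{1}$$

where $\pi$ is unidentified if $\beta=0$ and weakly identified if $\beta=O(n^{-1/2})$. A test is *asymptotically similar* if its rejection probability tends to $\alpha$ uniformly over the null.

### Previous results

Hill (2021, Theorem 6.2) treats (1) with homoskedastic errors and more than six moments, building on Andrews and Cheng (2012). He proves that least-favourable bootstrap p-values for the statistic $\mathcal T_n(\lambda)$ of Bierens (1990) give asymptotic size at most $\alpha$, for each weight index $\lambda$. He assumes that a limiting criterion has a unique minimizer, that the limit laws are continuous, and that certain distribution functions form VC classes. He combines different values of $\lambda$ through the p-value occupation time (PVOT; his Theorems 6.3–6.4).

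The closest other results are the following.

- Jun and Pinkse (2009) give identification-robust specification tests that may be conservative.
- Antoine and Lavergne (2026) give a uniformly valid integrated-moment test with root-$n$ power in the linear instrumental-variable model. It is conservative.
- Li, Song and Sun (2026) bootstrap a minimized integrated moment. Their null limit theorem is for a fixed law and assumes an identification rate. Loh (2024) obtains uniformly valid upper bounds on critical values, also under an identification-rate condition.
- Dovonon and Gospodinov (2024) obtain a pivotal limit under first-order identification failure, but retain global identification.
- Escanciano (2026) removes nuisance estimation error by orthogonal moments, under rate conditions on the nuisance estimates.

On exact similarity, Wijsman (1958) and Linnik (1968) construct similar tests in exponential families by differential operators. McCormack (2025) characterizes the existence of unbiased multinomial tests algebraically. Bei and Navjeevan (2026) restrict the local power of similar tests at degenerate points.

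### What is new

1. **Theorem 1** gives a uniformly valid bootstrap for supremum and integrated statistics. It is exact at regular points and uniformly root-$n$ consistent. It covers heteroskedastic time series with $2+\delta$ moments and needs none of the three high-level assumptions above. It also covers analytic models with arbitrary singularities, such as neural networks.
2. **Theorem 2** determines, for every cone in a Gaussian shift experiment, the alternatives at which an exactly similar test can have power. One test is strictly unbiased at all of them, with power tending to one along each corresponding ray. The dimension may be infinite.
3. **Theorem 3** replaces Hill's bound "size at most $\alpha$" by asymptotic similarity. It retains root-$n$ power at $\beta=0$ in the largest possible set of directions.
4. **Proposition 5** disproves the PVOT size bound.

Similarity and consistency alone are easy to obtain: combine a coin toss with a slowly diverging critical value. The substance of Theorem 3 is its root-$n$ power. That theorem is an existence result, using a randomized test and non-explicit slowly growing tuning sequences. The test of Theorem 1 is explicit, but may be conservative near singular points.

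## 2. Setting and results

Let $\mathcal X$ be a closed infinite subset of a Euclidean space, and let $R(x)\ge1+|x|$ be continuous. Let $\mathbb B$ be the Banach space of continuous functions on $\mathcal X$ with $\|h\|=\sup|h|/R<\infty$. The model is a compact set $\mathcal F\subset\mathbb B$ with more than one element. Fix $\alpha\in(0,1)$.

**(D) Data.** $\mathcal P$ is a class of laws of strictly stationary sequences $(y_t,x_t)$. For some $p>2$,
$$\sup_{P\in\mathcal P}E_P[|y_1|^p+R(x_1)^p]<\infty,$$
and the strong mixing coefficients are bounded by one sequence $a_l$ with $\sum a_l^{1-2/p}<\infty$. Let $Q_P$ be the law of $x_1$, and let $\mathcal Q$ be the weak closure of $\{Q_P\}$, which is compact. Every $Q\in\mathcal Q$ has support $\mathcal X$.

Write $m_P(x)=E_P[y_t\mid x_t=x]$ and $\epsilon_t=y_t-m_P(x_t)$. Fix $\underline\sigma>0$, and let $\mathcal P_*$ consist of those $P\in\mathcal P$ with
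$$E_P[\epsilon_t\mid x_t,(y_s,x_s)_{s<t}]=0,\qquad E_P[\epsilon_t^2\mid x_t]\ge\underline\sigma^2.$$
The null class $\mathcal P_0$ is a subset of $\{P\in\mathcal P_*:m_P\in\mathcal F\}$.

**(W) Weights.** The map $w$ from $\mathcal X$ to a separable Hilbert space $\mathbb H$ is continuous and has relatively compact range. $N$ is a continuous norm on $\mathbb H$. For $Q\in\mathcal Q$, the map $A_Qh=\int hw\,dQ$ is injective on $L^1(Q)$.

For example, take $w(x)=F(\lambda_0+\lambda^\top W(x))$ as a function of $(\lambda_0,\lambda)$ in a compact box $\Lambda$. Here $F$ is real analytic and not a polynomial, and $W$ is continuous, bounded and one-to-one. Let $\mathbb H$ be a Sobolev space on $\Lambda$ that embeds in $C(\Lambda)$. Injectivity is due to Stinchcombe and White (1998). The supremum norm and the $L^2(\Lambda)$ norm are both admissible choices of $N$.

**(S) Secants.** The closure $\mathcal S$ of $\{(f-\tilde f)/\|f-\tilde f\|:f\ne\tilde f\in\mathcal F\}$ is compact in $\mathbb B$.

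This condition does not involve a parametrization. Lemma 1 proves it for analytic models, and for Hill's model in the following form.

**(H) Hill's model.** $\mathcal F$ is given by (1) with $\theta$ in a compact set $\Theta$. Null laws have parameters in a compact set $\Theta^*\subset\operatorname{int}\Theta$. Let $\Pi$ and $\Pi^*$ be the projections of these sets on $\pi$. The components of $g_\pi$ are $C^1$ maps from a neighbourhood of $\Pi$ into $\mathbb B$. For $\pi,\tilde\pi\in\Pi$:

- (H1) the components of $x$, $g_\pi$ and $\omega^\top\partial_\pi g_\pi$ are linearly independent whenever $|\omega|=1$;
- (H2) if $a^\top x+b^\top g_\pi=\tilde b^\top g_{\tilde\pi}$ and $b\ne0$, then $\pi=\tilde\pi$.

These correspond to Hill's smoothness, rank and identification conditions. Relative to his stated assumptions we add continuity in $x$, a common infinite support, and martingale-difference errors. His covariance formulas also presuppose serially uncorrelated scores.

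### The bootstrap test

Define
$$S_n(f)=n^{-1/2}\sum_{t=1}^n(y_t-f(x_t))w(x_t),\qquad T_n=\min_{f\in\mathcal F}N(S_n(f)),$$
and let $\hat f$ be a measurable minimizer. Draw independent standard normal variables $z_t$. For $f\in\mathcal F$, let $T_n^*(f)$ be the statistic computed from the original regressors and the responses
$$y_t^*=f(x_t)+z_t(y_t-\hat f(x_t)).$$
Write $P^*$ for probability given the data. Choose $\kappa_n\to\infty$ with $\kappa_n=o(\sqrt n)$, and put
$$p_n(f)=P^*(T_n^*(f)\ge T_n),\qquad \hat p_n=\sup\{p_n(f):N(S_n(f))\le T_n+\kappa_n\}.$$
The minimized statistic follows Domínguez and Lobato (2015). Maximizing a p-value over a confidence set follows Berger and Boos (1994) and Dufour (2006).

Set convergence below is Kuratowski convergence. Thus $D_n\to D$ means that each point of $D$ is a limit of points $u_n\in D_n$, and that every subsequential limit of points of $D_n$ lies in $D$. In a separable metric space, every sequence of sets has a convergent subsequence, and the limit is closed.

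Call a sequence $f_n\in\mathcal F$ *regular* if there is a linear space $\mathcal L$ such that $\sqrt n(\mathcal F-\tilde f_n)\to\mathcal L$ whenever $\tilde f_n\in\mathcal F$ and $\|\tilde f_n-f_n\|=O(\kappa_n/\sqrt n)$. A constant sequence is regular if $\mathcal F$ is an embedded $C^1$ manifold near that point.

Finally, let $\rho(P)=\min_{f\in\mathcal F}N(A_{Q_P}(m_P-f))$. This is positive exactly when the model is misspecified.

**Theorem 1.** *Assume (D), (W) and (S).*

*(a) $\sup_{P\in\mathcal P_0}|P(p_n(m_P)\le\alpha)-\alpha|\to0$.*

*(b) $\limsup_n\sup_{P\in\mathcal P_0}P(\hat p_n\le\alpha)\le\alpha$. If $P_n\in\mathcal P_0$ and $m_{P_n}$ is regular, then $P_n(\hat p_n\le\alpha)\to\alpha$ and $\hat p_n-p_n(\hat f)=o_p(1)$. Under (H), both conclusions hold whenever $\sqrt n|\beta_n|/\kappa_n\to\infty$.*

*(c) For every $M_n\to\infty$,*
$$\inf\{P(\hat p_n\le\alpha):P\in\mathcal P,\ \rho(P)\ge M_n/\sqrt n\}\to1.$$

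In particular, under (H) the asymptotic size is exactly $\alpha$ as soon as one null law has $\beta\ne0$. At regular points the test is asymptotically the ordinary wild bootstrap test.

### Similar tests

A *form* of degree $k\ge1$ on a separable real Hilbert space is a function $q(\mu)=\langle q,\mu^{\otimes k}\rangle$, where $q$ lies in the $k$th Hilbert tensor power. The *algebraic hull* $Z(C)$ of a set $C$ is the common zero set of all forms vanishing on $C$. For a cone in finite dimension, this is its real Zariski closure. Tests take values in $[0,1]$.

**Theorem 2.** *Observe independent $Y_j\sim N(\mu_j,1)$, with $\mu\in\ell^2$ or $\mu\in\mathbb R^J$. Let $C$ be a nonempty cone.*

*(a) Every test with power $\alpha$ throughout $C$ has power $\alpha$ throughout $Z(C)$.*

*(b) There is a test whose power $\Psi$ equals $\alpha$ on $Z(C)$ and satisfies, for all $h\notin Z(C)$ and all $\mu$,*
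$$\Psi(h)>\alpha,\qquad\lim_{t\to\infty}\Psi(\mu+th)=1.$$

Under (H), let
$$\mathcal C=\{a^\top x+b^\top g_\pi:\ a,b\text{ arbitrary},\ \pi\in\Pi^*\},$$
and let $Z_Q$ be its algebraic hull in $L^2(Q)$.

A *local sequence at $Q\in\mathcal Q$ in direction $h\in\mathbb B$* is a sequence $P_n\in\mathcal P_*$ with $m_{P_n}=\zeta^\top x+h/\sqrt n$, where $(\zeta,0,\pi)\in\Theta$ for some $\pi$. We also require $Q_{P_n}$ to be eventually within $1/\log n$ of $Q$ in total variation. Any prescribed vanishing rate would do.

**Theorem 3.** *Assume (H), (W) and (D) with $p>4$. Assume also $E_P[\epsilon_t^2\mid x_t]\le\bar\sigma^2$ on $\mathcal P_*$. For any $M_n\to\infty$ there are tests $\phi_n$, and a choice of $\kappa_n$, with the following properties.*

*(a) $\sup_{P\in\mathcal P_0}|E_P\phi_n-\alpha|\to0$.*

*(b) $\inf\{E_P\phi_n:P\in\mathcal P,\ \rho(P)\ge M_n/\sqrt n\}\to1$.*

*(c) Along every local sequence, $E_{P_n}\phi_n$ tends to a limit $\Psi_Q(h)$. If $h\notin Z_Q$, then $\Psi_Q(h)>\alpha$, and $\Psi_Q(h_0+th)\to1$ as $t\to\infty$ for every $h_0$.*

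*(d) If $P_n\in\mathcal P$, $\|m_{P_n}-f_{\theta_n}\|=O(n^{-1/2})$ and $\sqrt n|\beta_n|\ge M_n$, then $\phi_n-1\{\hat p_n\le\alpha\}=o_p(1)$.*

*The exceptional set in (c) cannot be reduced. Let $P_{n,h}$ describe i.i.d. data with $x_t\sim Q$, regression function $\zeta^\top x+h/\sqrt n$, and independent $N(0,\sigma^2)$ errors. Any tests whose power under $P_{n,h}$ tends to $\alpha$ for all $h\in\mathcal C$ have limiting power $\alpha$ for all $h\in Z_Q$.*

Suppose that, as in Hill's paper, $\Theta^*$ contains the product of $\Pi^*$ and a neighbourhood of $(\zeta,0)$. Then the laws $P_{n,h}$ with $h\in\mathcal C$ satisfy the null for large $n$. So the last assertion applies to every test that is asymptotically similar over a class containing these Gaussian laws.

Section 7 describes $Z_Q$ for Hill's simulation model.

## 3. Compactness of secants

**Lemma 1.**

*(i) Let $\mathcal F=\{f_\theta:\theta\in\Theta\}$ with $\Theta\subset\mathbb R^d$ compact. Suppose $f_\theta(x)$ extends to $\theta$ in a complex neighbourhood $\Omega$ of $\Theta$, holomorphic in $\theta$, continuous in $x$, and bounded by a constant times $R(x)$. Then (S) holds.*

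*(ii) Under (H), condition (S) holds, and on $\Theta^2$*
$$\|f_\theta-f_{\tilde\theta}\|\asymp r(\theta,\tilde\theta):=|\zeta-\tilde\zeta|+|\beta-\tilde\beta|+|\beta||\pi-\tilde\pi|.\tag{2}$$
*If $\theta_n\in\Theta^*$ and $\sqrt n|\beta_n|/\kappa_n\to\infty$, then every subsequence of $f_{\theta_n}$ has a regular subsequence.*

Part (i) covers logistic and tanh networks of any fixed architecture on bounded regressors. It also covers multi-regime logistic smooth transition autoregressions with slopes bounded away from zero, including coinciding regimes.

*Proof.* (i) We use Cartan's division theorem with bounds (Gunning and Rossi 1965, Section II.D). It states the following. Given $u_1,\dots,u_s$ holomorphic near a point, there are an arbitrarily small compact polydisc $K$ about it and a constant $C$ such that every $u$ holomorphic near $K$, with germ in the ideal generated by the $u_j$, can be written
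$$u=\sum a_ju_j\ \text{ on }K,\qquad \sup_K|a_j|\le C\sup_K|u|.$$

Put $u_x(\theta,\tilde\theta)=(f_\theta(x)-f_{\tilde\theta}(x))/R(x)$, and fix a point of $\Theta^2$. The ring of germs there is Noetherian. So the ideal generated by all the $u_x$ is generated by some $u_{x_1},\dots,u_{x_s}$. Apply the division theorem to $u_x-u_{\tilde x}$, with $K\subset\Omega^2$. Since $|u_{x_j}(\theta,\tilde\theta)|\le\|f_\theta-f_{\tilde\theta}\|$, every normalized secant $\psi$ with $(\theta,\tilde\theta)\in K$ satisfies
$$\left|\frac{\psi(x)}{R(x)}-\frac{\psi(\tilde x)}{R(\tilde x)}\right|\le Cs\sup_K|u_x-u_{\tilde x}|.$$

By Montel's theorem, $\mathcal X$ is totally bounded in the pseudometric on the right. The functions $\psi/R$ are bounded by one and uniformly Lipschitz in this pseudometric. They are therefore totally bounded in the supremum norm. Finitely many such polydiscs cover $\Theta^2$, which proves (S).

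(ii) Write
$$f_\theta-f_{\tilde\theta}=(\zeta-\tilde\zeta)^\top x+(\beta-\tilde\beta)^\top g_{\tilde\pi}+\beta^\top(g_\pi-g_{\tilde\pi}).$$
Divide by $r$ along any sequence with $r>0$. A subsequence converges in $\mathbb B$, and there are two cases.

- If $\pi$ and $\tilde\pi$ have the same limit, the limit is $a^\top x+c^\top g_\pi+\omega^\top\partial_\pi g_\pi u$, with $|\omega|=1$ and $|a|+|c|+|u|=1$. It is nonzero by (H1).
- Otherwise the limit is $a^\top x+c^\top g_{\tilde\pi}+b^\top(g_\pi-g_{\tilde\pi})$ with $(a,b,c)\ne0$. It is nonzero by (H2) if $b\ne0$, and by (H1) if $b=0$.

This proves (S) and (2).

For regularity, pass to a subsequence with $\pi_n\to\pi$ and $\beta_n/|\beta_n|\to\omega$. Suppose $\|f_{\tilde\theta_n}-f_{\theta_n}\|=O(\kappa_n/\sqrt n)$. Then (2) gives $\tilde\theta_n-\theta_n\to0$ and $\tilde\beta_n-\beta_n=o(|\beta_n|)$.

Again by (2), a sequence $\sqrt n(f_{\bar\theta_n}-f_{\tilde\theta_n})$ is bounded exactly when
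$$(a_n,c_n,u_n)=\sqrt n\,\big(\bar\zeta_n-\tilde\zeta_n,\ \bar\beta_n-\tilde\beta_n,\ |\tilde\beta_n|(\bar\pi_n-\tilde\pi_n)\big)$$
is bounded. In that case it equals $a_n^\top x+c_n^\top g_\pi+\omega^\top\partial_\pi g_\pi u_n+o(1)$. Every bounded triple is eventually feasible, since $\Theta^*\subset\operatorname{int}\Theta$. So regularity holds with $\mathcal L$ the span of the functions in (H1). ∎

## 4. Proof of Theorem 1

We first prove continuity of the limit laws. No convexity or uniqueness of nearest points is needed.

**Lemma 2.** *Let $G$ be a centred Gaussian element of $\mathbb H$ with infinite-dimensional support $\mathbb H_0$. Let $\mathcal K\subset\mathbb H$ be closed under scalar multiplication, with $\{u\in\mathcal K:N(u)\le r\}$ compact for each $r$. Let $D\subset\mathbb H_0$ be closed and nonempty, with $D-D\subset\mathcal K$. Put $d(z)=\inf_{u\in D}N(z-u)$. Then $d(G)$ has no atoms.*

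*Proof.* For a nonzero Cameron–Martin vector $v$, we can write $G=G'+\xi v$, with $\xi$ nondegenerate normal and independent of $G'$. So a Borel set is null if it meets every line parallel to $v$ in a countable set. Cameron–Martin vectors are dense in $\mathbb H_0$. By compactness, the infimum defining $d$ is attained.

The set $\mathcal K$ is closed and cannot contain the infinite-dimensional space $\mathbb H_0$. Choose a Cameron–Martin vector $v\notin\mathcal K$. Each line parallel to $v$ meets $D$ at most once, so $P(d(G)=0)=0$.

Now fix $r>0$. For $v$ in a countable dense set of nonzero Cameron–Martin vectors, define the closed set
$$E_v=\{z:d(z)=r,\ d(z+tv)\le r(1-t/2)\text{ for all }t\in[0,1]\}.$$
It cannot contain both $z$ and $z+tv$ with $0<t\le1$. Hence it meets each line parallel to $v$ in a countable set, and is null.

Let $z\in\mathbb H_0$ have $d(z)=r$ and nearest point $u$. Choose $v$ with $N(v-(u-z))\le r/2$. Then $N(z+tv-u)\le(1-t)r+tr/2$, so $z\in E_v$. Thus $P(d(G)=r)=0$. ∎

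It suffices to argue along subsequences of an arbitrary sequence $P_n$. Write $Q_n=Q_{P_n}$ and $\hat Ah=n^{-1}\sum h(x_t)w(x_t)$.

**Step 1: geometry.** By uniform integrability, $(Q,h)\mapsto A_Qh$ is continuous on $\mathcal Q\times\mathbb B$. Compactness, full support and (W) give
$$c_0:=\inf_{Q\in\mathcal Q,\,\psi\in\mathcal S}N(A_Q\psi)>0.$$
So $\mathcal K=\{tA_Q\psi:t\in\mathbb R,\ Q\in\mathcal Q,\ \psi\in\mathcal S\}$ has the properties required in Lemma 2.

For centred Hilbert-valued variables at lag $l$, we have $|E\langle X,Y\rangle|\le Ca_l^{1-2/p}\|X\|_{L^p}\|Y\|_{L^p}$ (Dehling and Philipp 1982). Hence
$$S_n(f_n)-ES_n(f_n)=O_p(1)$$
for any nonrandom $f_n\in\mathcal F$. After truncation, the same inequality gives the weak law of large numbers for uniformly integrable functions of $(y_t,x_t)$. Applied to finite nets of $\mathcal S$, it gives
$$\delta_n:=c_0^{-1}\sup_{\psi\in\mathcal S}N((\hat A-A_{Q_n})\psi)=o_p(1).$$

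Work on the event $\delta_n\le1/2$. There,
$$\sqrt n\|f-\tilde f\|\le\frac2{c_0}N(S_n(f)-S_n(\tilde f))\qquad(f,\tilde f\in\mathcal F).\tag{3}$$

Let $d_{n,f}(z)$ be the $N$-distance from $z$ to $\sqrt nA_{Q_n}(\mathcal F-f)$. Define $\hat d_{n,f}$ in the same way with $\hat A$. For every $f\in\mathcal F$,
$$T_n=\hat d_{n,f}(S_n(f)),\qquad T_n^*(f)=\hat d_{n,f}(G_n^*),$$
where $G_n^*=n^{-1/2}\sum z_t(y_t-\hat f(x_t))w(x_t)$.

Both sets contain zero. So a minimizer $u\in\sqrt n(\mathcal F-f)$ for either distance satisfies $N(A_{Q_n}u)\le4N(z)$. Since $N((\hat A-A_{Q_n})u)\le\delta_nN(A_{Q_n}u)$, we obtain
$$\sup_{f\in\mathcal F}|\hat d_{n,f}(z)-d_{n,f}(z)|\le4\delta_nN(z).\tag{4}$$

**Step 2: Gaussian limits.** Let $P_n\in\mathcal P_0$ and $f_n=m_{P_n}$. The operators $\Sigma_n=E[\epsilon_1^2\,w(x_1)\otimes w(x_1)]$ lie in a fixed multiple of the closed convex hull of a trace-norm compact set. Pass to a subsequence with $Q_n\to Q$ and $\Sigma_n\to\Sigma$ in trace norm.

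Approximating $w\otimes w$ uniformly by simple functions and using the weak law gives
$$n^{-1}\sum\epsilon_t^2\,w(x_t)\otimes w(x_t)\to\Sigma$$
in trace norm, in probability. Since $p>2$, we also have $E\max_{t\le n}\epsilon_t^2/n\to0$. The martingale central limit theorem (McLeish 1974) now gives finite-dimensional convergence of $S_n(f_n)$ to $G\sim N(0,\Sigma)$. The covariance of $S_n(f_n)$ is $\Sigma_n$, so trace-norm convergence gives tightness. Hence $S_n(f_n)\Rightarrow G$ in $\mathbb H$.

By (3), $\|\hat f-f_n\|=O_p(n^{-1/2})$. So the conditional covariance of $G_n^*$ also tends to $\Sigma$ in trace norm, in probability. As $G_n^*$ is conditionally Gaussian, its conditional law tends weakly to that of $G$, in probability.

We have $\langle a,\Sigma a\rangle\ge\underline\sigma^2\int\langle a,w\rangle^2dQ$ for all $a\in\mathbb H$. So the support $(\ker\Sigma)^\perp$ of $G$ contains the infinite-dimensional space $A_Q\mathbb B$.

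**Step 3: part (a).** Pass to a further subsequence with $\sqrt nA_{Q_n}(\mathcal F-f_n)\to D$. Then $0\in D$ and $D-D\subset\mathcal K$. Compactness of $\mathcal S$ gives $D\subset A_Q\mathbb B$.

For fixed $z$, the nearest points lie in a compact subset of $\mathcal K$. Hence $d_{n,f_n}(z)\to d(z)$, the distance to $D$. These functions are uniformly Lipschitz, so the convergence is uniform on compact sets.

By (4) and Step 2, $T_n\Rightarrow d(G)$, and the conditional law of $T_n^*(f_n)$ has the same limit in probability. By Lemma 2, the distribution function $F_D$ of $d(G)$ is continuous. Therefore
$$p_n(f_n)=1-F_D(T_n)+o_p(1)\Rightarrow\text{Uniform}(0,1).$$

**Step 4: part (b).** Since $S_n(f_n)=O_p(1)$, we have $\hat p_n\ge p_n(f_n)$ with probability tending to one. This proves the level bound.

By (3), the set defining $\hat p_n$ lies in
$$\mathcal F_n=\{f\in\mathcal F:\sqrt n\|f-f_n\|\le4\kappa_n/c_0\}$$
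with probability tending to one. Suppose $f_n$ is regular. Then $D=A_Q\mathcal L$, and $d_{n,\tilde f_n}\to d$ for every sequence $\tilde f_n\in\mathcal F_n$. So the convergence is uniform over $\mathcal F_n$ and over compact sets of $z$. With (4) and tightness of $G_n^*$, this yields
$$\sup_{f\in\mathcal F_n}|p_n(f)-(1-F_D(T_n))|=o_p(1).$$
Both conclusions follow. Lemma 1(ii) gives the statement for (H).

**Step 5: part (c).** Let $P_n\in\mathcal P$, and let $f_n$ attain $\rho(P_n)$. Both $N(ES_n(f_n))$ and $d_{n,f_n}(ES_n(f_n))$ equal $\sqrt n\rho(P_n)$. So (4) gives
$$T_n\ge(1-4\delta_n)\sqrt n\rho(P_n)-O_p(1).\tag{5}$$
On the other hand, $T_n^*(f)\le N(G_n^*)$ for all $f$, and $E^*N(G_n^*)^2=O_p(1)$. Thus $\hat p_n\le E^*N(G_n^*)^2/T_n^2=o_p(1)$. ∎

## 5. Proof of Theorem 2

In this section $|\cdot|$ is the Hilbert norm of a vector or tensor, and $\nabla^j$ is the tensor of $j$th derivatives. The laws of $Y$ for different $\mu\in\ell^2$ are mutually absolutely continuous.

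**Part (a).** The Hermite expansion of a test $\phi$ gives
$$E_\mu\phi=E_0\phi+\sum_{k\ge1}q_k(\mu),$$
where the $q_k$ are forms of degree $k$ with $\sum k!\,|q_k|^2\le1$. For $\mu\in C$, the entire function $t\mapsto E_{t\mu}\phi$ equals $\alpha$ for $t>0$. So $E_0\phi=\alpha$ and each $q_k$ vanishes on $C$. Hence each $q_k$ vanishes on $Z(C)$.

Part (b) rests on the next lemma. Identity (7) in its proof is a Gaussian instance of Wijsman's method, and is also a formula for the Wick product. The new point is the choice of $c$. It keeps the test inside $[0,1]$ while letting it approach one, with constants independent of the dimension.

**Lemma 3.** *For each form $q$ and each $\alpha\in(0,1)$ there is a test $\phi_{q,\alpha}$, with power $\Psi_{q,\alpha}$, such that:*

1. *$\alpha\le\Psi_{q,\alpha}(\mu)\le\alpha+q(\mu)^2$.*
2. *If $q(h)\ne0$, then $\Psi_{q,\alpha}(h)>\alpha$, and $\Psi_{q,\alpha}(\mu+th)\to1$ for every $\mu$.*
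3. *For fixed degree, $\Psi_{q,\alpha}(\mu)$ is continuous in $q$. For tensors $q$ supported on the first $J$ coordinates, the test is a continuous function of $(q,Y_1,\dots,Y_J)$. For $q=0$ it is the constant $\alpha$.*

*Proof.* **Construction in $\mathbb R^J$.** Let $m$ be twice the degree of $q$. Put
$$H_a(y)=e^{a^\top y-|a|^2/2},\qquad H=q(\partial_a)^2H_a\big|_{a=0}.$$
Thus $H$ is the Hermite polynomial with leading part $q^2$. For a constant $L\ge1$ chosen below, define
$$V=1+\sum_{j=1}^m|\nabla^jH|^2,\qquad v=\frac{LV}{H^2},\qquad O=\{H>0,\ v<1\}.$$
Let $c=(1-\alpha)H^{-1}(1-v)^{m+1}$ on $O$, and $c=0$ elsewhere. Since $H\ge1$ on the closure of $O$, the function $c$ is $C^m$ and takes values in $[0,1]$. Set
$$\phi=\alpha+\sum_{j=0}^m\frac{(-1)^j}{j!}\langle\nabla^jH,\nabla^jc\rangle.\tag{6}$$

**The function $\phi$ is a test.** Outside $O$ it equals $\alpha$. On $O$, put $\eta=\sqrt V/H=\sqrt{v/L}\le1$. Below, $1\le j\le m$, and $K$ denotes constants depending only on $m$. By definition, $|\nabla^jH|\le\eta H$.

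The tensor $\nabla^jV$ is a sum of at most $m2^j$ terms. Each term contracts two tensors $\nabla^rH$ and $\nabla^sH$, with $r,s\ge1$, against each other along some indices. By Cauchy–Schwarz its norm is at most $|\nabla^rH||\nabla^sH|\le V$. Hence $|\nabla^jV|\le KV$. No trace of a single tensor occurs, which is why $J$ does not enter.

The Leibniz and Faà di Bruno formulas involve only tensor products and permutations of indices. They give, in turn,
$$|\nabla^jH^{-1}|\le\frac{K\eta}H,\qquad|\nabla^jv|\le Kv,\qquad|\nabla^j(1-v)^{m+1}|\le Kv,$$
$$|\nabla^jc|\le\frac{K(\eta+v)}H\le\frac{2K\sqrt v}H.$$

So the terms of (6) with $j\ge1$ have total absolute value at most $K\eta\sqrt v=Kv/\sqrt L$. Choose $L=L(m,\alpha)$ with $K/\sqrt L\le\min(\alpha,1-\alpha)$. Then, on $O$,
$$|\phi-\alpha-(1-\alpha)(1-v)^{m+1}|\le\min(\alpha,1-\alpha)\,v.$$
Since $0\le(1-v)^{m+1}\le1-v$, it follows that $0\le\phi\le1$. Also $\phi\ge1-(m+2)v$ on $O$.

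**Power.** Completing the square gives
$$E_\mu[H_a(Y)c(Y-a)]=e^{a^\top\mu}E_\mu c(Y).$$
Apply $q(\partial_a)^2$ at $a=0$. Differentiation under the expectation is valid because the derivatives of $c$ up to order $m$ are bounded. On the left, we may replace $c(Y-a)$ by its Taylor polynomial of order $m$, and use $a^{\otimes j}H_a=\nabla^jH_a$. The result is
$$E_\mu\phi=\alpha+q(\mu)^2E_\mu c(Y).\tag{7}$$

**Infinite dimension.** The quantities $\phi$ and $c$ are continuous functions of the jet $(H,\nabla H,\dots,\nabla^mH)$, through formulas that do not depend on $J$. The jet is linear in the symmetrization $\mathsf s$ of $q\otimes q$. Hermite orthogonality gives, for any symmetric tensor $\mathsf s$,
$$E_0|\nabla^jH|^2=\frac{(m!)^2}{(m-j)!}|\mathsf s|^2.$$
So the map from $q$ to the jet extends continuously, in mean square under $\mu=0$, to all forms on $\ell^2$.

Define $\phi$ and $c$ by the same formulas. They are continuous in $q$ in probability under every $\mu$. By bounded convergence, the bounds above and (7) persist. This proves assertions 1 and 3.

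Taylor's formula also passes to the limit:
$$\nabla^jH(Y+th)=\sum_{i=0}^{m-j}\frac{t^i}{i!}\langle\nabla^{j+i}H(Y),h^{\otimes i}\rangle.$$
Thus $H(Y+th)=t^mq(h)^2+O_p(t^{m-1})$, while $V(Y+th)=O_p(t^{2m-2})$.

If $q(h)\ne0$, then $H>0$ with probability tending to one, and $v\to0$ in probability. So the power tends to one. In particular, $O$ has positive probability under some mean, and hence under every mean. Then $E_hc>0$, and (7) gives the strict inequality. ∎

**Part (b).** Enumerate the standard basis tensors of all positive degrees as $\mathbf e_1,\mathbf e_2,\dots$, with degrees $k_i$. Let $\mathcal M_k$ be the closed span of $\{\mu^{\otimes k}:\mu\in C\}$. Let $q_i$ be the projection of $\mathbf e_i$ on $\mathcal M_{k_i}^\perp$. Then $|q_i|\le1$, and the common zero set of the $q_i$ is $Z(C)$.

We now use the standard Gaussian splitting device. With independent auxiliary standard Gaussian sequences $\xi^i$, set $\tilde Y^0=Y$ and
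$$Y^i=(\tilde Y^{i-1}+\xi^i)/\sqrt2,\qquad\tilde Y^i=(\tilde Y^{i-1}-\xi^i)/\sqrt2.$$
The $Y^i$ are independent, with identity covariance and means $2^{-i/2}\mu$.

Define $\alpha_i$ by $1-\alpha_i=(1-\alpha)^{2^{-i}}$. Use the test
$$E\Big[1-\prod_i\big(1-\phi_{q_i,\alpha_i}(Y^i)\big)\,\Big|\,Y\Big],\tag{8}$$
whose power is
$$\Psi(\mu)=1-\prod_i\big(1-\Psi_{q_i,\alpha_i}(2^{-i/2}\mu)\big).$$
The $i$th factor is at most $1-\alpha_i$, with equality on $Z(C)$. If $h\notin Z(C)$, some factor is strictly smaller at $h$ and tends to zero along $\mu+th$. This proves (b). ∎

For later use, note that for any forms with $|q_i|\le1$ the test (8) satisfies
$$0\le\Psi(\mu)-\alpha\le\sum_i\min\{1,q_i(2^{-i/2}\mu)^2\}.\tag{9}$$
The $i$th term is at most $2^{-i}|\mu|^2$. The tails of the product are therefore uniformly close to one, so $\Psi(\mu)$ is continuous under termwise convergence of the $q_i$.

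## 6. Proof of Theorem 3

Rescale $y$ so that $\bar\sigma=1$.

**Step 1: coordinates.** Let $\mathcal V$ be a countable dense subset of the compact set $\{\omega^\top g_\pi:|\omega|=1,\ \pi\in\Pi^*\}$. Choose $e_1,e_2,\ldots\in\mathbb B$ so that the components of $x$ and the $e_j$ are linearly independent. Choose them so that their span contains $\mathcal V$ and a countable uniformly dense set of compactly supported continuous functions. This span is dense in every $L^2(Q)$. Let $\mathbb B_J=\operatorname{span}(x,e_1,\dots,e_J)$.

Gram–Schmidt in $L^2(Q)$ gives an orthonormal basis $u_1,u_2,\dots$ of the orthogonal complement of $x$. Put
$$U_Qh=\Big(\int hu_j\,dQ\Big)_{j\ge1}\in\ell^2.$$
Let $q_{i,Q}$ be the forms used in (8) for the cone $U_Q\mathcal C$. Let $\Psi_Q(h)$ be the power of that test at $U_Qh$.

We claim that $h\notin Z_Q$ implies $U_Qh\notin Z(U_Q\mathcal C)$. Take a form $q$ that vanishes on $\mathcal C$ but not at $h$. Write a general element of $L^2(Q)$ as $a^\top x+h^\perp$ with $h^\perp\perp x$, and expand $q(a^\top x+h^\perp)$ as a polynomial in $a$. Its coefficients are constants or forms in $h^\perp$. They all vanish on the projection of $\mathcal C$, because $\mathcal C$ is invariant under adding linear functions. At least one is nonzero at the projection of $h$, which proves the claim.

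By Theorem 2, $\Psi_Q$ therefore has the properties stated in (c).

**Step 2: finite-dimensional approximation.** If $i\le J$ and $\mathbf e_i$ involves only the first $J$ coordinates, let $q^J_{i,Q}$ be the projection of $\mathbf e_i$ on the orthogonal complement of
$$\operatorname{span}\{(U_Qv)^{\otimes k_i}:v\in\mathcal V\cap\mathbb B_J\}.$$
Otherwise put $q^J_{i,Q}=0$. These forms involve only the first $J$ coordinates.

They depend on $Q$ only through the Gram matrix $\Gamma$ of $(x,e_1,\dots,e_J)$, which is positive definite by full support. The dependence is continuous, because the displayed span is the image of a fixed space under an invertible map that is continuous in $\Gamma$. So (8) defines a jointly continuous function $\varphi_J(Y_1,\dots,Y_J;\Gamma)$. Let $\Psi^J_Q(h)$ be its power at $U_Qh$.

As $J\to\infty$, the displayed spaces increase to a dense subspace of $\mathcal M_{k_i}$. Hence $q^J_{i,Q}\to q_{i,Q}$, and
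$$\Psi^J_Q(h)\to\Psi_Q(h).\tag{10}$$

Let $\varepsilon(J,B)$ be the supremum of $|\Psi^J_Q(h)-\alpha|$ over $Q\in\mathcal Q$ and over $h=b^\top g_\pi$ with $\pi\in\Pi^*$ and $\|h\|\le B$. Fix $B$. The vectors $U_Qh$ are uniformly bounded. As $J\to\infty$, they are uniformly approximated by multiples of $U_Qv$ with $v\in\mathcal V\cap\mathbb B_J$, and every $q^J_{i,Q}$ vanishes at those points. So each term of (9) tends to zero uniformly. Dominated convergence gives $\varepsilon(J,B)\to0$.

**Step 3: the sample version.** Fix $J$. Let $\hat\Gamma$ be the sample Gram matrix, and let $\hat u=(\hat u_1,\dots,\hat u_J)^\top$ be the sample Gram–Schmidt functions. Let $\tilde\epsilon_t$ be the least-squares residuals of $y$ on $x$. With an independent $\xi\sim N(0,I_J)$, put
$$\hat\Omega=n^{-1}\sum\tilde\epsilon_t^2\,\hat u(x_t)\hat u(x_t)^\top,\qquad Y_n=n^{-1/2}\sum y_t\hat u(x_t)+(I-\hat\Omega)_+^{1/2}\xi.$$
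Define $\varphi_{n,J}=E_\xi\,\varphi_J(Y_n;\hat\Gamma)$, with value $\alpha$ if $\hat\Gamma$ is singular.

Let $\Delta_n(J,B)$ be the supremum of $|E_P\varphi_{n,J}-\Psi_Q^J(h)|$ over all triples $(P,h,Q)$ such that:

- $P\in\mathcal P_*$ and $m_P=\zeta^\top x+h/\sqrt n$ for some $\zeta$;
- $\|h\|\le B$;
- $Q\in\mathcal Q$ is within $1/\log n$ of $Q_P$ in total variation.

We claim that $\Delta_n(J,B)\to0$. Take any sequence $(P_n,h_n,Q^{(n)})$ of such triples. Pass to a subsequence on which $Q_{P_n}$ and $Q^{(n)}$ have a common weak limit $Q$. Let $u$ be the vector of the first $J$ basis functions for $Q$. On a further subsequence,
$$\int h_nu\,dQ_{P_n}\to\mu,\qquad E_{P_n}[\epsilon_1^2u(x_1)u(x_1)^\top]\to\Omega.$$
The variance bound gives $\Omega\le I$. By uniform integrability and the total variation bound, the first $J$ coordinates of $U_{Q^{(n)}}h_n$ also tend to $\mu$.

Since $\sum_t\hat u(x_t)x_t^\top=0$, the term $\zeta^\top x$ drops out of $Y_n$. Since $p>4$, the weak law shows that $\hat\Gamma$ tends to the Gram matrix $\Gamma$ of $Q$ and that $\hat\Omega\to\Omega$, in probability. The martingale central limit theorem gives
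$$n^{-1/2}\sum y_t\hat u(x_t)\Rightarrow N(\mu,\Omega).$$
Hence $Y_n\Rightarrow N(\mu,I)$. By continuity of $\varphi_J$, both $E_{P_n}\varphi_{n,J}$ and $\Psi^J_{Q^{(n)}}(h_n)$ tend to $E\varphi_J(\mu+\xi;\Gamma)$. This proves the claim.

**Step 4: combining the tests.** For each positive integer $B$, choose $J(B)\ge B$ with $\varepsilon(J(B),B)\le1/B$. Let $B_n\to\infty$ so slowly that $\Delta_n(J_n,B_n)\to0$, where $J_n=J(B_n)$. Choose $\kappa_n\to\infty$ with $\kappa_n^2=o(\min\{B_n,M_n,\sqrt n\})$.

Write $\hat f=f_{\hat\theta}$, and define
$$\hat s=\frac{\sqrt n|\hat\beta|}{\sqrt n|\hat\beta|+\kappa_n^2},\qquad
\phi_n=\begin{cases}1,&T_n>\kappa_n,\\ \hat s\,1\{\hat p_n\le\alpha\}+(1-\hat s)\varphi_{n,J_n},&T_n\le\kappa_n.\end{cases}$$
The first case is a power-enhancement device, as in Fan, Liao and Yao (2015).

Suppose $\|m_{P_n}-f_{\theta_n}\|=O(n^{-1/2})$. Then $S_n(f_{\theta_n})$ and $T_n$ are $O_p(1)$, so the first case has vanishing probability. By (2) and (3), $\sqrt n|\hat\beta-\beta_n|=O_p(1)$. Hence $\hat s-s_n=o_p(1)$, where
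$$s_n=\frac{\sqrt n|\beta_n|}{\sqrt n|\beta_n|+\kappa_n^2}$$
is nonrandom. It follows that
$$E_{P_n}\phi_n=s_nP_n(\hat p_n\le\alpha)+(1-s_n)E_{P_n}\varphi_{n,J_n}+o(1).\tag{11}$$

For (a), take a null sequence and a subsequence with $s_n\to s$.

- If $s>0$, then $\sqrt n|\beta_n|/\kappa_n\to\infty$. So $P_n(\hat p_n\le\alpha)\to\alpha$ by Theorem 1(b).
- If $s<1$, then $\|\sqrt n\beta_n^\top g_{\pi_n}\|=O(\kappa_n^2)=o(B_n)$. So eventually $|E_{P_n}\varphi_{n,J_n}-\alpha|\le\Delta_n(J_n,B_n)+1/B_n$, which tends to zero.

For every $s\in[0,1]$, (11) therefore tends to $\alpha$.

Part (b) follows from (5) and $\kappa_n=o(M_n)$. In (c) we have $s_n=0$, so the claim follows from (11), Step 3 and (10). In (d) we have $s_n\to1$.

**Step 5: optimality.** The log-likelihood ratio of $P_{n,h}$ to $P_{n,0}$ is
$$\sigma^{-2}n^{-1/2}\sum h(x_t)\epsilon_t-\frac1{2\sigma^2}\int h^2dQ+o_p(1).$$
So these experiments converge to a Gaussian shift on $L^2(Q)$.

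By Pinsker's inequality, all power functions are uniformly Lipschitz in $h\in L^2(Q)$. Every subsequence of them thus has a pointwise convergent subsequence. A pointwise limit of power functions is the power function of a test in the dominated limit experiment (van der Vaart 1998, Theorem 15.1). This limit equals $\alpha$ on $\mathcal C$, and hence on $Z_Q$ by Theorem 2(a). ∎

## 7. Two consequences for Hill's setting

### The hull of the logistic transition model

Hill's simulations use scalar $x$ and
$$g_\pi(x)=\frac{x}{1+e^{-\gamma(x-\pi)}},$$
with known $\gamma>0$ and $\Pi^*$ a nondegenerate interval. Let $Q$ be atomless with finite second moment.

**Proposition 4.** *In this model,*
$$\{ax+bg_\pi:a,b,\pi\in\mathbb R\}\ \subset\ Z_Q\ \subset\ \left\{x\,\frac{a+be^{-\gamma x}}{c+de^{-\gamma x}}:(c,d)\ne0\right\}.$$
*However, the linear span of $\mathcal C$ is dense in $L^2(Q)$.*

*Proof.* For any form $q$, the function $\pi\mapsto q(ax+bg_\pi)$ is real analytic on $\mathbb R$. This gives the first inclusion.

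For $h\in\mathcal C$, the four functions $h$, $he^{-\gamma x}$, $x$ and $xe^{-\gamma x}$ are linearly dependent. Integrate them with respect to $Q$ against any four bounded compactly supported functions. The resulting determinant is a quadratic form in $h$ of finite rank. It vanishes on $\mathcal C$, and hence on $Z_Q$. So the four functions are dependent for every $h\in Z_Q$. Since the last two are independent, the second inclusion follows.

Finally, let $u\in L^2(Q)$ be orthogonal to $g_\pi$ for all $\pi\in\Pi^*$. By analyticity, this holds for all real $\pi$. Differentiating in $\pi$ shows that the finite signed measure $xu\,dQ$ has zero convolution with a logistic density. The Fourier transform of that density has no zeros, so $u=0$. ∎

Thus no nonzero fixed weight is orthogonal to all the nuisance directions. Nevertheless, Theorem 3 gives a similar test with root-$n$ power in every direction outside a three-parameter family.

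The first inclusion also shows that similar tests have trivial local power against thresholds outside the permitted range. In this model, asymptotic similarity is therefore incompatible with the uniform root-$n$ consistency of Theorem 1(c), over any class containing the Gaussian laws of Theorem 3.

### The occupation-time test does not control size

The PVOT test rejects when the proportion of $\lambda\in\Lambda$ with p-value below $\alpha$ exceeds $\alpha$. Hill (2018, Theorem 2.1) asserts that its limiting null rejection probability is at most $\alpha$. Theorems 6.3–6.4 of Hill (2021) rely on this bound. In this subsection $\pi$ is the usual constant.

**Proposition 5.** *There is a strongly identified i.i.d. Gaussian-error model of the form (1) in which the 5% PVOT test, with chi-squared or Hill's ICS-1 p-values, has null rejection probability above $0.14$ for all large $n$.*

*Proof.* Let $x=(1,u,v)$, where $u$ is uniform on $[-1,1]$. Independently, let $v$ be the sum of two independent uniform variables on $[-\pi,\pi]$. Take $g=e^{\vartheta u}$ with $\vartheta\in[1,2]$, an interior true parameter with $\beta\ne0$, and independent standard normal errors. Use the weights $\cos(\lambda^\top x)$ on
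$$\Lambda_\delta=[0,2\pi]\times[-\delta,\delta]\times[1-\delta,1+\delta].$$

The characteristic function of $v$ has double zeros at the nonzero integers. So $\cos v$ and $\sin v$ have equal norms and are orthogonal to each other. They are also orthogonal to all the scores $1,u,v,e^{\vartheta u},ue^{\vartheta u}$.

For small $\delta$, the asymptotic variance is therefore positive on $\Lambda_\delta$. The usual strong-identification limit (Hill 2021, Theorem 4.2(b)) is $\mathcal T_n(\lambda)\Rightarrow X(\lambda)^2$ as a process. Here $X$ is a continuous unit-variance Gaussian process, whose correlations are those of the weights after projecting out the scores. In particular,
$$X(\lambda_0,0,1)=\xi_1\cos\lambda_0+\xi_2\sin\lambda_0,\qquad\xi\sim N(0,I_2).$$
Since $\beta\ne0$, the ICS-1 p-values equal the chi-squared p-values with probability tending to one.

Let $z$ be the two-sided normal critical value. By Fubini's theorem, $\{\lambda:|X(\lambda)|=z\}$ almost surely has measure zero. So the occupation time converges in law to the proportion $O_\delta$ of $\Lambda_\delta$ on which $|X|>z$. As $\delta\downarrow0$, almost surely,
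$$O_\delta\to O_0=\frac2\pi\arccos\min\{1,z/|\xi|\}.$$
The portmanteau theorem and Fatou's lemma give
$$\liminf_{\delta\downarrow0}\liminf_nP(\text{reject})\ge P(O_0>\alpha)=\exp\left\{-\frac{z^2}{2\cos^2(\pi\alpha/2)}\right\}.$$
At $\alpha=0.05$ the right side exceeds $0.144$. Fixing a sufficiently small $\delta$ completes the proof. ∎

## References

- Andrews, D. W. K. and X. Cheng (2012). Estimation and inference with weak, semi-strong, and strong identification. *Econometrica* 80.
- Antoine, B. and P. Lavergne (2026). Pivotal and identification-robust nonparametric inference in linear IV models. arXiv:2606.12185.
- Bei, X. and M. Navjeevan (2026). Inference under first-order degeneracy. arXiv:2602.07377.
- Berger, R. L. and D. D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. *JASA* 89.
- Bierens, H. J. (1990). A consistent conditional moment test of functional form. *Econometrica* 58.
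- Dehling, H. and W. Philipp (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. *Annals of Probability* 10.
- Domínguez, M. A. and I. N. Lobato (2015). A simple omnibus overidentification specification test for time series econometric models. *Econometric Theory* 31.
- Dovonon, P. and N. Gospodinov (2024). Specification testing for conditional moment restrictions under local identification failure. *Quantitative Economics* 15.
- Dufour, J.-M. (2006). Monte Carlo tests with nuisance parameters. *Journal of Econometrics* 133.
- Escanciano, J. C. (2026). Locally robust kernel specification tests for conditional moment restrictions. arXiv:2607.24382.
- Fan, J., Y. Liao and J. Yao (2015). Power enhancement in high-dimensional cross-sectional tests. *Econometrica* 83.
- Gunning, R. C. and H. Rossi (1965). *Analytic Functions of Several Complex Variables*. Prentice-Hall.
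- Hill, J. B. (2018). A smoothed p-value test when there is a nuisance parameter under the alternative. arXiv:1511.04626, version dated November 2018.
- Hill, J. B. (2021). Weak-identification robust wild bootstrap applied to a consistent model specification test. *Econometric Theory* 37; arXiv:1810.06348.
- Jun, S. J. and J. Pinkse (2009). Semiparametric tests of conditional moment restrictions under weak or partial identification. *Journal of Econometrics* 152.
- Li, X., X. Song and Z. Sun (2026). Unified inference on moment restrictions with nuisance parameters. arXiv:2202.11031.
- Linnik, Yu. V. (1968). *Statistical Problems with Nuisance Parameters*. American Mathematical Society.
- Loh, I. (2024). Inference under partial identification with minimax test statistics. arXiv:2401.13057.
- McCormack, A. (2025). On the existence of unbiased hypothesis tests: an algebraic approach. arXiv:2506.08259.
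- McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Annals of Probability* 2.
- Stinchcombe, M. B. and H. White (1998). Consistent specification testing with nuisance parameters present only under the alternative. *Econometric Theory* 14.
- van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
- Wijsman, R. A. (1958). Incomplete sufficient statistics and similar tests. *Annals of Mathematical Statistics* 29.
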